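\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand\lchi{\ell\chi}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}

\begin{document}

\title{On small graphs with a large chromatic number and a locally small chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that the smallest graph whose chromatic number is more than $n$ times that of each of its balls of radius~$k$ has $(n/k)^{\Theta(k)}$ vertices, for all large $k$ and $n\geq k\ln k$. The same construction shows that the $(O(\log N),O(\log N))$ network decomposition of Linial and Saks is optimal up to a factor of $O(\log\log\log N)$. For graphs with chromatic number greater than~$n$ and a large odd girth, we improve the known upper bound on the number of vertices by a factor of $n^{n/2-o(n)}$.
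\end{abstract}

\section{Introduction}

By a theorem of Erd\H os~\cite{erdos}, a graph may have a large chromatic number although all its balls of a given radius are bipartite. Kierstead, Szemer\'edi, and Trotter~\cite{kst}, settling a conjecture of Erd\H os, bounded from below the number of vertices in such a graph, and more generally in a graph whose balls are $c$-colorable.

We write $U_k(v,G)$ for the ball of radius $k$ around a vertex $v$ of~$G$, and $\lchi_k(G)$ for the largest chromatic number of a subgraph induced by such a ball. We study the following two functions.

\begin{Def}
  Let $n,k\geq 2$ be integers. By $g(n,k)$ we denote the largest $g$ such that $\chi(G)\leq n\cdot\lchi_k(G)$ for all graphs $G$ on at most $g$ vertices. By $f(n,k)$ we denote the largest $f$ such that $\chi(G)\leq n$ for all graphs $G$ on at most $f$ vertices with no odd cycles of length at most $2k-1$.
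\end{Def}

Berlov and Bogdanov~\cite{bb} proved that
$$
  f(n,k)\geq \frac{(n+k)(n+k+1)\cdots(n+2k-1)}{2^{k-1}k^k}.
$$
Bogdanov~\cite[Theorem~1.1]{bogd} extended this estimate to $c$-colorable balls; in our notation, his theorem reads
\begin{equation}
  g(n,k)\geq \frac{(n+k/2)(n+k/2+1)\cdots(n+3k/2)}{(k+1)^{k+1}}.
  \label{lower}
\end{equation}

Both proofs repeatedly cut balls out of the graph, and the same method is basic in distributed computing. An {\em $(n,k)$-decomposition} of $G$ is a coloring of its vertices in $n$ colors, not necessarily proper, in which each monochromatic component lies in a ball of radius~$k$. Its existence implies $\chi(G)\leq n\cdot\lchi_k(G)$. Linial and Saks~\cite{ls} showed that every graph on $N$ vertices has such a decomposition with $n,k=O(\log N)$.

Two kinds of examples have been available to test these results. Graphs of large girth~\cite{erdos} give $g(n,k)\leq n^{O(k)}$, and topological constructions~\cite{schrijver,stiebitz,bogd2} give $g(n,k)\leq k^{O(n)}$. They determine the order of $\log g(n,k)$ if $n\geq k^{1+\varepsilon}$ or, in view of~\cite{kst}, if $k\geq n^{1+\varepsilon}$. They do not show whether the denominator in~\eqref{lower} is needed. For $n=k$ they leave a gap between $e^{\Theta(k)}$ and $k^{\Theta(k)}$; for decompositions, this is the gap between $\log N$ and $\log N/\log\log N$. As far as we know, no better examples have been found.

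In this paper, we show that the denominator is needed. In Section~2, we construct small graphs in which every covering by sets of small radius is crowded near some vertex. In Section~3, we turn them into graphs with a large ratio $\chi/\lchi_k$ and obtain our main result (see Theorem~\ref{main}):
$$
  \left(\frac nk\right)^{k}\leq g(n,k)\leq \left(\frac nk\right)^{Ck}
$$
for all large $k$ and all $n\geq k\ln k$. In particular, $g(k,k)\leq(\ln k)^{Ck}$, and the theorem of Linial and Saks is sharp up to a factor of $O(\log\log\log N)$ (see Corollary~\ref{decomp}).

In these examples $\lchi_k$ is itself large, so bipartite balls require a separate treatment. When $k$ is large compared with~$n$, the known bounds are
\begin{equation}
  \left(\frac k{2(n-1)}\right)^{n-1}-1\leq f(n,k)<3k^{n-1}.
  \label{oddknown}
\end{equation}
The first one follows from~\cite{kst} (see~\cite{bb}), and the second one is given by the generalized Mycielski graphs of Stiebitz~\cite{stiebitz}. They differ by a factor of $n^{n+o(n)}$. In Section~4, we remove half of this exponent by showing (see Theorem~\ref{odd}) that
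$$
  f(n,k)\leq \left(Ck\sqrt{\frac{\ln n}n}\right)^{n-1}
$$
for $k\geq\sqrt n$. We also prove that, up to the logarithm, no construction of the same type can do better.

Throughout the paper, $C$, $C_0$, $C_1$, $\gamma$, and $\gamma_0$ are positive absolute constants.

\section{Coverings by sets of small radius}

Our graphs are nets in the product of many hyperbolic surfaces and a flat torus of dimension~$2t$. The torus forces $t$ sets of a covering to meet, and the surfaces force the number of nearby sets to grow quickly with the distance. The point of the construction is that these two effects multiply. Bounded primitives of the area form are used as in Gromov's paper~\cite{gromov2}, and estimating a volume through a partition of unity is in the spirit of his smoothing technique~\cite{gromov1}.

We start with the notation. By a theorem of Buser and Sarnak~\cite{bs}, for every $R\geq 2$ there is a closed oriented surface $S$ of curvature $-1$ with injectivity radius greater than $2R$ and area at most $e^{C_0R}$. Given positive integers $t\leq m$, set
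$$
  \rho=\frac{R\sqrt m}{10},\qquad T=(\RR/3\rho\ZZ)^{2t},\qquad X=S^m\times T,
$$
and endow $X$ with the product Riemannian metric. Let $\omega$ be the sum of the area forms of the $m$ factors $S$, and let $\tau=\sum_{j=1}^t dx_j\wedge dy_j$, where $x_j,y_j$ are the coordinates on~$T$. These forms are closed, and
\begin{equation}
  \int_X\omega^m\wedge\tau^t=m!\,t!\,\vol X.
  \label{volume}
\end{equation}

For a 2-form $\eta$ at a point of $X$, let $\|\eta\|$ be the infimum of $\sum_j|u_j||v_j|$ over all representations $\eta=\sum_j u_j\wedge v_j$ by covectors. This is a norm. Expanding the product and applying Hadamard's inequality to each term, we get
\begin{equation}
  |\eta^m\wedge\zeta^t|\leq\|\eta\|^m\|\zeta\|^t
  \label{hadamard}
\end{equation}
for any 2-forms $\eta$ and $\zeta$.

\begin{Prop}
  For every closed ball $B\subseteq X$ of radius $\rho$, there are smooth 1-forms $\alpha$ and $\beta$ in a neighborhood of $B$ such that on $B$ we have
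  $$
    |\alpha|\leq\sqrt m,\qquad \|\omega-d\alpha\|\leq \frac m{50},\qquad |\beta|\leq\rho,\qquad d\beta=\tau.
  $$
  \label{primitive}
\end{Prop}

\begin{proof}
Let $(z_1,\dots,z_m,z')$ be the center of $B$. Choose flat coordinates on the open ball of radius $3\rho/2$ in $T$ with the origin at~$z'$, and set $\beta=\sum_j x_j\,dy_j$.

Fix a smooth nonincreasing function $\theta$ which equals 1 on $(-\infty,0]$, vanishes on $[1,\infty)$, and satisfies $|\theta'|\leq2$. In polar coordinates $(r,\varphi)$ around $z_j$, the area form of the $j$th factor is $\omega_j=\sinh r\,dr\wedge d\varphi$. The form
$$
  \alpha^{(j)}=\theta(r/R-1)\,(\cosh r-1)\,d\varphi
$$
is smooth on $S$, and $|\alpha^{(j)}|\leq\tanh(r/2)\leq1$. Moreover, $\omega_j-d\alpha^{(j)}=h_j\omega_j$, where
$$
  h_j=1-\theta(r/R-1)-\frac{\theta'(r/R-1)}R\tanh\frac r2.
$$
Thus $0\leq h_j\leq2$, and $h_j=0$ for $r\leq R$. A point of $B$ has $r>R$ in at most $\rho^2/R^2=m/100$ factors. Hence $\alpha=\sum_j\alpha^{(j)}$ is as required.
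\end{proof}

\begin{Lemma}
  Let $n\geq 3t$, $b=\ln(n/t)$, and $\lambda=120b/\sqrt m$. Assume that
  \begin{equation}
    (8n\rho/\lambda)^t<e^m.
    \label{cond}
  \end{equation}
  Let $A_1,\dots,A_s$ be nonempty subsets of $X$, each lying in a ball of radius $\rho-6\lambda$, such that every point of $X$ is within distance $\lambda$ of one of them. Then some point of $X$ is within distance $6\lambda$ of more than $n$ of these sets.
  \label{crowded}
\end{Lemma}

\begin{proof}
Suppose the contrary. Smoothing the distance functions, we choose smooth functions $u_i$ on $X$ with
$$
  |u_i-\dist(\cdot,A_i)/\lambda|<1,\qquad |du_i|\leq 2/\lambda.
$$
At each point, $u_i<2$ for some $i$, and $u_i\leq5$ for at most $n$ indices~$i$. The set $\{u_i\leq5\}$ lies in a ball of radius $\rho$; let $\alpha_i$ and $\beta_i$ be the forms given by Proposition~\ref{primitive} for this ball.

With the same function $\theta$ as above, put
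$$
  p_i=\theta(u_i-2),\qquad q_i=e^{-bu_i}\theta(u_i-4),\qquad
  P=\sum_i p_i,\qquad Q=\sum_i q_i.
$$
Then $P\geq1$ and $Q>0$, so $\psi_i=p_i/P$ and $\phi_i=q_i/Q$ are two smooth partitions of unity. They satisfy
\begin{equation}
  \sum_i|d\psi_i|\leq\frac2P\sum_i|dp_i|\leq\frac{8n}\lambda,
  \qquad
  \sum_i|d\phi_i|\leq\frac2Q\sum_i|dq_i|.
  \label{gradients}
\end{equation}
Consider the forms
\begin{align*}
  \zeta&=\tau-d\sum_i\psi_i\beta_i=-\sum_i d\psi_i\wedge\beta_i,\\
  \eta&=\omega-d\sum_i\phi_i\alpha_i=\sum_i\phi_i(\omega-d\alpha_i)-\sum_i d\phi_i\wedge\alpha_i.
\end{align*}
They are smooth on the whole of $X$ and cohomologous to $\tau$ and $\omega$, respectively. By~\eqref{gradients}, we have $\|\zeta\|\leq 8n\rho/\lambda$ everywhere.

We need to estimate $\eta$ only at the points where $\zeta^t\neq0$. At such a point, at least $t$ of the covectors $d\psi_i$ are nonzero. Hence $u_i<3$ for at least $t$ indices, and
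$$
  Q\geq te^{-3b}=ne^{-4b}.
$$
Since $\theta'(u_i-4)$ vanishes unless $4<u_i<5$, and since $b\geq1$, we obtain
$$
  \sum_i|dq_i|\leq\frac2\lambda\bigl(bQ+2ne^{-4b}\bigr)\leq\frac{6b}\lambda\,Q.
$$
Now~\eqref{gradients} gives $\sum_i|d\phi_i|\leq12b/\lambda=\sqrt m/10$, whence
$$
  \|\eta\|\leq\frac m{50}+\frac m{10}<\frac m{e^2}.
$$

Thus, by~\eqref{hadamard} and~\eqref{cond}, at every point of $X$ we have
$$
  |\eta^m\wedge\zeta^t|\leq\left(\frac m{e^2}\right)^m\left(\frac{8n\rho}\lambda\right)^t<\left(\frac me\right)^m\leq m!.
$$
But $\int_X\eta^m\wedge\zeta^t=\int_X\omega^m\wedge\tau^t$ by Stokes' theorem, which contradicts~\eqref{volume}.
\end{proof}

Now we pass to graphs.

\begin{Def}
  A graph $H$ is {\em $(n,k)$-crowded} if for every finite covering $(A_i)$ of its vertex set by sets each lying in a ball of radius $2k$, there is a vertex $v$ such that $U_1(v,H)$ meets $A_i$ for more than $n$ indices~$i$.
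\end{Def}

\begin{Theorem}
  For all sufficiently large $k$ and all $k\leq n\leq k^3$, there exists an $(n,k)$-crowded graph with at most $\left(\frac nk\ln k\right)^{C_1k}$ vertices.
  \label{net}
\end{Theorem}

\begin{proof}
Set
$$
  m=\left\lceil\frac k{\ln k}\right\rceil,\quad
  t=\left\lfloor\frac k{5\ln^2k}\right\rfloor,\quad
  b=\ln\frac nt,\quad
  \lambda=\frac{120b}{\sqrt m},\quad
  R=\frac{24000\,kb}m.
$$
Then $\rho=20k\lambda$. For large $k$ we have $8n\rho/\lambda=160nk<k^5$, so~\eqref{cond} holds.

Let $V$ be a maximal subset of $X$ with pairwise distances at least~$\lambda$. Define a graph $H$ on $V$ by joining distinct points at distance at most $7\lambda$. A ball of radius $2k$ in $H$ lies in a ball of radius $14k\lambda\leq\rho-6\lambda$ in~$X$, and every point of $X$ is within distance $\lambda$ of~$V$. So, for a covering as in the definition, Lemma~\ref{crowded} yields a point $x$ within distance $6\lambda$ of more than $n$ sets. If $v\in V$ and $\dist(x,v)\leq\lambda$, then $U_1(v,H)$ meets all these sets. Thus $H$ is $(n,k)$-crowded.

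It remains to estimate $|V|$. The open balls of radius $\lambda/2$ around the points of $V$ are disjoint. Since $\sqrt{m+t}/m<\lambda/2$, each of them contains a product of $m+t$ embedded hyperbolic or flat discs of radius $1/m$, and each disc has area at least $1/m^2$. Therefore,
$$
  |V|\leq\bigl(e^{C_0R}m^2\bigr)^m\bigl(9\rho^2m^2\bigr)^t.
$$
Here $Rm=24000\,kb$, $m\ln m=O(k)$, and $t\ln(\rho m)=O(k)$. Hence $\ln|V|=O(kb)$. Finally, $b\leq3\ln\left(\frac nk\ln k\right)$ for large~$k$.
\end{proof}

\begin{Cor}
  For all sufficiently large $N$, there is a graph on $N$ vertices having no $(k,k)$-decomposition for $k=\lfloor\gamma\ln N/\ln\ln\ln N\rfloor$.
  \label{decomp}
\end{Cor}

\begin{proof}
If $\gamma$ is small, Theorem~\ref{net} gives a $(k,k)$-crowded graph $H$ with at most $(\ln k)^{C_1k}\leq N$ vertices. Let $H^2$ be obtained by joining the vertices at distance at most~2 in~$H$. The monochromatic components of a $(k,k)$-decomposition of $H^2$ would lie in balls of radius $2k$ in~$H$. Each set $U_1(v,H)$ is a clique in $H^2$, so it would meet at most $k$ of them, which is impossible. It remains to add isolated vertices to~$H^2$.
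\end{proof}

\section{Bounds for locally colorable graphs}

The absence of a decomposition does not by itself make the ratio $\chi/\lchi_k$ large. We achieve this by replacing each vertex of a crowded graph with a gadget in which every large independent set singles out a nearby vertex. The mechanism is the one behind Bruck's description of large cliques in the graphs of nets~\cite{bruck}; random sampling keeps the gadget small.

Let $V$ be a set of $N$ elements, let $c=N^7$, and let $\mathcal P$ be a family of maps $V\to\{1,\dots,c\}$; repeated maps are regarded as different members. For a pair $(z,a)$ with $z\in V$ and $1\leq a\leq c$, we write $L(z,a)=\{p\in\mathcal P: p(z)=a\}$.

\begin{Lemma}
  For sufficiently large $N$, there is a family $\mathcal P$ of $c^2$ maps with the following properties:

  {\rm(i)} $|L(z,a)\cap L(z',a')|\leq N$ whenever $(z,a)\neq(z',a')$;

  {\rm(ii)} if sets $D_z\subseteq\{1,\dots,c\}$, $z\in V$, satisfy $\prod_z(1-|D_z|/c)\geq N^{-2}$, then more than $cN^4$ members $p\in\mathcal P$ have $p(z)\notin D_z$ for all~$z$.
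  \label{gadget}
\end{Lemma}

\begin{proof}
Choose the maps uniformly and independently. In~(i) we may assume that $z\neq z'$. For each of at most $(Nc)^2=N^{16}$ choices of the pairs, (i) fails with probability at most $\binom{c^2}Nc^{-2N}\leq1/N!$.

For a fixed system $(D_z)$ as in~(ii), the number of suitable members is binomial with mean at least $N^{12}\geq2cN^4$. By Chernoff's inequality, (ii) fails for this system with probability at most $\exp(-N^{12}/8)$. There are at most $2^{Nc}=2^{N^8}$ systems, so the total probability of failure tends to zero.
\end{proof}

\begin{Lemma}
  Let $H$ be a $(6n,k)$-crowded graph on $N$ vertices, where $n$ is sufficiently large and $N\leq2^n$. Then $g(n,k)<N^{15}$.
  \label{transfer}
\end{Lemma}

\begin{proof}
Let $V$ be the vertex set of $H$. The covering by singletons shows that $N>6n$, so we may take $\mathcal P$ from Lemma~\ref{gadget}. Define a graph $G$ on the set $V\times\mathcal P$ of size $N^{15}$ by joining $(v,p)$ and $(v',p')$ if $\dist_H(v,v')\leq2$ and
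$$
  p(z)\neq p'(z)\quad\text{for all }z\in U_{2k}(v,H)\cap U_{2k}(v',H).
$$
This intersection contains $v$, so $G$ has no loops. If $(v,p)$ is within distance $k$ of $(z,p_0)$ in $G$, then $z\in U_{2k}(v,H)$. Hence $(v,p)\mapsto p(z)$ is a proper coloring of the ball of radius $k$ around $(z,p_0)$, and $\lchi_k(G)\leq c$.

Suppose that $G$ has a proper coloring in $cn$ colors; we will construct a forbidden covering of~$H$. Let $I(v,j)$ be the set of all $p$ such that $(v,p)$ has color~$j$. Call the color $j$ {\em heavy} at $v$ if $|I(v,j)|>N^3$.

Let $j$ be heavy at $v$, and fix $p\in I(v,j)$. Each member of $I(v,j)$ agrees with $p$ at some point of $U_{2k}(v,H)$. So there is a pair $(z,a)$ with $z\in U_{2k}(v,H)$ such that $|I(v,j)\cap L(z,a)|>N^2$. We claim that
\begin{equation}
  I(v',j)\subseteq L(z,a)\quad\text{whenever }\dist_H(v,v')\leq2.
  \label{line}
\end{equation}
Indeed, any $p'\in I(v',j)$ agrees somewhere with each member of $I(v,j)$. But if $p'(z)\neq a$, then by~(i) at most $N^2$ members of $L(z,a)$ agree with $p'$ somewhere.

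We call $(z,a)$ the {\em label} of $j$ at~$v$. By~\eqref{line} and~(i), the label is unique, and a color which is heavy at two vertices at distance at most~2 has the same label at both.

Let $D_z(v)$ be the set of all $a$ such that $(z,a)$ is the label of a color heavy at~$v$. If $p(z)\notin D_z(v)$ for all $z$, then the color of $(v,p)$ is not heavy at~$v$. There are at most $cnN^3\leq cN^4$ such members~$p$, so~(ii) yields
\begin{equation}
  \prod_z\bigl(1-|D_z(v)|/c\bigr)<N^{-2}.
  \label{product}
\end{equation}

Now choose a map $\xi\colon V\to\{1,\dots,c\}$ uniformly at random, and set
$$
  A_z=\{v\in V:\xi(z)\in D_z(v)\}\subseteq U_{2k}(z,H).
$$
By~\eqref{product}, these sets cover $V$ with probability at least $1-1/N$.

Fix a vertex $v$, and let $D_z^*$ be the union of the sets $D_z(v')$ over $v'\in U_1(v,H)$. Each color has at most one label on $U_1(v,H)$, so $\sum_z|D_z^*|\leq cn$. The set $A_z$ meets $U_1(v,H)$ exactly when $\xi(z)\in D_z^*$. These events are independent, and their probabilities sum to at most~$n$. By Chernoff's inequality, more than $6n$ of them occur with probability at most $2^{-6n}$. Since $1/N+N2^{-6n}<1$, for some $\xi$ the sets $A_z$ cover $V$, while each $U_1(v,H)$ meets at most $6n$ of them. This contradicts the choice of~$H$.

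Thus $\chi(G)>cn\geq n\cdot\lchi_k(G)$.
\end{proof}

We are ready to prove the main result.

\begin{Theorem}
  For all sufficiently large $k$ and all $n\geq k\ln k$, we have
  $$
    \left(\frac nk\right)^{k}\leq g(n,k)\leq\left(\frac nk\right)^{Ck}.
  $$
  \label{main}
\end{Theorem}

\begin{proof}
The lower bound follows from~\eqref{lower}, since the numerator there is at least $n^{k+1}$, and the denominator is at most $e(k+1)k^k\leq nk^k$.

Let $n\leq k^2$. By Theorem~\ref{net}, there is a $(6n,k)$-crowded graph on
$$
  N\leq\left(\frac{6n}k\ln k\right)^{C_1k}\leq\left(\frac nk\right)^{3C_1k}
$$
vertices. As $n/k\geq\ln k$ is large, we have $3C_1k\log_2(n/k)\leq n$. So Lemma~\ref{transfer} applies and gives $g(n,k)<(n/k)^{45C_1k}$.

For $n>k^2$, the argument of Erd\H os~\cite{erdos} suffices. Take a random graph on $N=n^{4k+4}$ vertices with edge probability $n^2/N$. The expected number of cycles of length at most $2k+1$ is at most $N/n^2$, and that of independent sets of size $a=\lceil N/(4n)\rceil$ is at most $(4en\cdot e^{-n/10})^a$. So, after deleting at most $N/2$ vertices from a suitable outcome, we get a graph with $\lchi_k\leq2$ and $\chi>2n$. Hence $g(n,k)<n^{4k+4}\leq(n/k)^{8k+8}$.
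\end{proof}

\begin{Remark}
  Since $g(n,k)$ is nondecreasing in $n$, Theorem~\ref{main} and~\eqref{lower} give $e^{\gamma k}\leq g(k,k)\leq(\ln k)^{Ck}$ for large~$k$. We do not know which of these two bounds is closer to the truth.
\end{Remark}

\section{Bounds for graphs with no small odd cycles}

Borsuk graphs avoid short odd cycles because adjacent vertices are almost antipodal. We use the same reason, but allow an arbitrary norm.

\begin{Def}
  A graph is {\em $(n,k)$-antipodal} if there are a norm on $\RR^n$ and vectors $x^v\in\RR^n$ assigned to its vertices such that $\|x^v\|\geq k$ for all vertices $v$, and $\|x^u+x^v\|\leq1$ for all edges $uv$.
\end{Def}

\begin{Prop}
  An $(n,k)$-antipodal graph has no odd cycles of length at most $2k-1$.
  \label{girth}
\end{Prop}

\begin{proof}
Along an odd cycle of length $l$ starting at a vertex $w$, the alternating sum of the $l$ vectors $x^u+x^v$ equals $2x^w$. Hence $l\geq2k$.
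\end{proof}

Let $s=\lfloor\sqrt{2n\ln n}\rfloor$. Consider the graph $G_{n,k}$ on the set
$$
  V=\{x\in\ZZ^n: ks\leq\|x\|_1\leq ks+2n\}
$$
in which $x$ and $x'$ are adjacent if $\|x+x'\|_1\leq s$. It is $(n,k)$-antipodal for the norm $\|\cdot\|_1/s$.

The usual topological argument would need $s$ to be about $n$, the diameter of a cell of the lattice. Concentration of measure allows us to take it much smaller. The Borsuk--Ulam theorem was combined with random rounding in a similar way in the study of discrepancy of non-additive set functions~\cite{df,hmms}.

\begin{Lemma}
  $\chi(G_{n,k})>n$.
  \label{chromatic}
\end{Lemma}

\begin{proof}
Let $V=I_1\cup\dots\cup I_n$, and let $\Sigma=\{y\in\RR^n:\|y\|_1=ks+n\}$. For $y\in\Sigma$, round each coordinate independently up or down to an integer, preserving its expectation. The resulting random point $\xi(y)$ lies in $V$, its distribution depends continuously on $y$, and $\xi(-y)$ is distributed as $-\xi(y)$.

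The $n$ closed sets $\{y\in\Sigma:\Pr(\xi(y)\in I_j)\geq1/n\}$ cover the $(n-1)$-dimensional sphere~$\Sigma$. By the Lusternik--Schnirelmann--Borsuk theorem, one of them contains a pair of opposite points $\pm y$. Thus for some $j$, the point $\xi=\xi(y)$ lies in each of the sets $I_j$ and $-I_j$ with probability at least $1/n$.

Let $h$ be the $\ell_1$-distance from $\xi$ to $I_j$, and let $\delta$ be the $\ell_1$-distance between $I_j$ and~$-I_j$. Changing the rounding of one coordinate changes $h$ by at most~1. By McDiarmid's inequality~\cite{mcd}, for $u\geq0$ each of the events $h\leq\mathbb Eh-u$ and $h\geq\mathbb Eh+u$ has probability at most $e^{-2u^2/n}$. Since both events $h=0$ and $h\geq\delta$ have probability at least $1/n$, both numbers $\mathbb Eh$ and $\delta-\mathbb Eh$ are at most $\sqrt{(n\ln n)/2}$. So the integer $\delta$ is at most~$s$, and $\|x+x'\|_1\leq s$ for some $x,x'\in I_j$. These points are distinct as $\|2x\|_1>s$. Hence $I_j$ is not independent.
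\end{proof}

\begin{Theorem}
  For all $n,k\geq2$ and $s=\lfloor\sqrt{2n\ln n}\rfloor$, we have
  $$
    f(n,k)<(2n+1)\,2^n\binom{ks+3n-1}{n-1}.
  $$
  In particular, $f(n,k)\leq\bigl(Ck\sqrt{(\ln n)/n}\bigr)^{n-1}$ for $k\geq\sqrt n$.
  \label{odd}
\end{Theorem}

\begin{proof}
By Proposition~\ref{girth} and Lemma~\ref{chromatic}, $f(n,k)<|V|$. There are at most $2^n\binom{r+n-1}{n-1}$ integer points of $\ell_1$-norm~$r$, which gives the first bound. The second one follows from $\binom ab\leq(ea/b)^b$.
\end{proof}

\begin{Remark}
  The conjecture of Erd\H os proved in~\cite{kst} states that a graph on $N$ vertices with no odd cycles shorter than $c_dN^{1/d}$ is $(d+1)$-colorable; there $c_d=O(d)$. Theorem~\ref{odd} shows that $c_d\geq\gamma\sqrt{d/\ln d}$ for $d\geq 2$, even if $N$ is required to be large in terms of~$d$. For such $N$, the upper bound in~\eqref{oddknown} gives only a constant.
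\end{Remark}

Finally, we show that the factor $\sqrt n$ is the limit for antipodal graphs.

\begin{Theorem}
  Let $k\geq6n$. Every $(n,k)$-antipodal graph $G$ with $\chi(G)>n$ has at least $(\gamma k/\sqrt n)^{n-1}$ vertices.
  \label{limit}
\end{Theorem}

\begin{proof}
Let $K$ be the unit ball of the norm. Choose coordinates in which $[-1,1]^n$ has the least volume among the parallelepipeds centered at the origin and containing~$K$. Then the basis vectors have norm~1 by Auerbach's lemma, so $\|x\|_\infty\leq\|x\|\leq n\|x\|_\infty$. Moreover, $\vol K\geq(\gamma_0/\sqrt n)^n$ by a theorem of Dvoretzky and Rogers~\cite{dr}.

Take a nonzero $p\in K$, and let $|p_j|=\|p\|_\infty$. For $i\neq j$, put $\phi_i(x)=x_i-p_ix_j/p_j$; then $|\phi_i(x)|\leq2\|x\|$. Hence each of the $n-1$ sets $\{v:\phi_i(x^v)>1\}$ is independent. As $\chi(G)>n$, some edge $uv$ avoids all these sets, and then $-3\leq\phi_i(x^v)\leq1$ for all $i\neq j$. In other words, $\|x^v-\mu p\|_\infty\leq3$ for $\mu=x^v_j/p_j$. It follows that
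$$
  |\mu|\geq\|\mu p\|\geq\|x^v\|-3n\geq\|x^v\|/2\geq k/2.
$$
So $p$ is within $\ell_\infty$-distance $6/k$ of the point $x^v/\mu$, which lies on the segment with endpoints $\pm2x^v/\|x^v\|$.

Thus $K$ is covered by the $(6/k)$-neighborhoods of these segments, one for each vertex. Each segment has $\ell_1$-length at most $4n$, so its neighborhood has volume at most $(12/k)^n+4n(12/k)^{n-1}$. Therefore $G$ has at least $(\gamma_0/\sqrt n)^n(k/12)^{n-1}/(4n+1)$ vertices, and the theorem follows.
\end{proof}

\begin{Remark}
  We have not proved the bound of Theorem~\ref{limit} for arbitrary graphs. So for large $k$, the value of $f(n,k)^{1/(n-1)}$ remains between $\gamma k/n$ and $Ck\sqrt{(\ln n)/n}$. We expect the upper bound to be correct up to the logarithm.
\end{Remark}

\end{document}
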